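\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\IQ}{\mathrm{IQ}}
\newcommand{\virt}{^{\mathrm{vir}}}
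\newcommand{\ep}{\epsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\res}{res}

\title[Isotropic subbundles]{Hirschowitz bound and Vafa--Intriligator formula for isotropic subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{S:Intro}

The subbundles of largest degree in a vector bundle on a curve have been studied since the work of C.~Segre and Nagata on ruled surfaces. Their degree in a general bundle was found by Hirschowitz (\cite{Hir}). Lange's conjecture on the loci where this degree jumps was proved by Russo and Teixidor i Bigas (\cite{RT}). Their number was computed by Holla (\cite{Hol}) from the Vafa--Intriligator formula (\cite{BDW, ST, MO}).

When the bundle carries a symplectic or an orthogonal form, the same questions arise for isotropic subbundles. So far as we know, they have been answered only when the rank of the subbundle is very small or as large as possible. This paper treats the intermediate ranks. We establish
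\begin{enumerate}
\item the sharp Hirschowitz bound and the analogue of Lange's conjecture,
\item a Vafa--Intriligator formula for isotropic Quot schemes and
\item a formula for the number of isotropic subbundles of largest degree.
\end{enumerate}

\medskip
Let $C$ be a smooth projective curve of genus $g$. Let $V$ be a bundle of rank $N$ on $C$ with structure group $G=Sp_N$ or $G=SO_N$. We put $\ep=-1$ in the first case and $\ep=1$ in the second. We fix $1\le r\le N/2$ and write
\begin{equation}\label{e:notation}
n=\lfloor N/2\rfloor,\quad m=N-2r,\quad D=m+r-\ep,\quad \delta=rm+\tfrac12r(r-\ep),\quad \gamma=g-1 .
\end{equation}
Thus $\delta$ is the dimension of the Grassmannian of isotropic $r$-planes. The isotropic subsheaves of $V$ of rank $r$ and degree $-e$ form the isotropic Quot scheme $\IQ_e(V)$, whose expected dimension is
$$v(e)=De-\gamma\delta .$$
The Segre invariant $e_r(V)$ is the least $e$ for which $\IQ_e(V)$ is not empty.

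For a general $V$, a dimension count gives $e_r(V)\ge (g-1)\delta/D$. In the other direction, a theorem of Holla and Narasimhan (\cite{HN}), valid for all reductive groups, gives
\begin{equation}\label{e:HN}
e_r(V)\le g\,\delta/D
\end{equation}
for every $V$. The difference $\delta/D$ between the two bounds is at least $r/2$. For $r=n$, Choe and Hitching (\cite{CH1,CH2,CH3}) found the exact bound and described the stratification by $e_r$, and Cheong, Choe and Hitching (\cite{CCH1,CCH2}) counted the subbundles of largest degree. For arbitrary $r$, Sinha (\cite{Sin}) constructed a virtual fundamental class on $\IQ_e(V)$ and set up its torus localization. He obtained closed formulas for $r\le2$.

\medskip
In \S\ref{S:Exist}, we assume that $g\ge2$ and that
\begin{equation}\label{e:star}
G=Sp_N\qquad\text{or}\qquad m\ge 3 .
\end{equation}
We prove that every $V$ satisfies
\begin{equation}\label{e:bound}
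e_r(V)\le\big\lceil (g-1)\,\delta/D\big\rceil ,
\end{equation}
with equality for general $V$. Moreover each smaller positive value is taken by stable bundles, along an irreducible locus of the expected codimension (cf.\ Theorem \ref{t:exist}). Together with the results of Choe and Hitching, this accounts for every maximal parabolic subgroup of $Sp_N$ and $SO_N$. In the remaining orthogonal case $m=2$ the parabolic is not maximal, and \eqref{e:bound} can fail (cf.\ Remark \ref{r:two}). We do not treat the exceptional groups.

In \S\ref{S:VI}, we express the virtual intersection numbers of $\IQ_e(V)$ as sums over the solutions of one polynomial identity (cf.\ Theorem \ref{t:VI}). The formula holds in all degrees, for $g\ge 1$ and for both topological types of orthogonal bundles. In \S\ref{S:Count}, we combine the two theorems to count subbundles (cf.\ Theorem \ref{t:count}). For instance, a general symplectic bundle of rank $8$ on a curve of genus $2$ has exactly $3072$ isotropic subbundles of rank $3$ and largest degree.

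The ground field is $\CC$. We write $K$ for the canonical bundle of $C$ and $\mu(E)$ for the slope of $E$, and we put $\sS^{1}E=\mathrm{Sym}^2E$ and $\sS^{-1}E=\wedge^2E$.

\section{Hirschowitz bound for isotropic subbundles}\label{S:Exist}

Here we find the dimension of the locus of bundles with a given Segre invariant (cf.\ Theorem \ref{t:exist}).

\subsection{Isotropic Quot schemes}\label{ss:quot}
Let $\cS$ be the universal subsheaf on $\IQ_e(V)\times C$ and let $\pi$ be the first projection. The scheme $\IQ_e(V)$ is projective. It is the truncation of the derived zero locus, in the derived Quot scheme of $V$, of the section of $R\pi_*\sS^\ep\cS^\vee$ given by the bilinear form. The tangent complex of this zero locus is
\begin{equation}\label{e:tangent}
R\pi_*\big[\,\cS^\vee\otimes (V/\cS)\lra \sS^\ep\cS^\vee\,\big],
\end{equation}
with the two sheaves in degrees $0$ and $1$. The arrow is surjective at the points where $\cS$ is a subbundle, so its cokernel has finite support on each fiber of $\pi$. Hence \eqref{e:tangent} has amplitude $[0,1]$ and gives a perfect obstruction theory of virtual dimension $v(e)$ (\cite{Sin}; cf.\ \cite{STV}).

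The construction works equivariantly and for families of bundles $V$, and it commutes with base change. Therefore integrals of Chern classes of $\cS$ over $[\IQ_e(V)]\virt$ are constant in connected families (\cite{BF}).

The stack $\Bun_G$ is smooth. It is connected for $Sp_N$. For $SO_N$ with $N\ge3$ it has two components, distinguished by the second Stiefel--Whitney class $w(V)\in\ZZ/2$. This class is the parity of the degree of any isotropic subbundle of rank $n$. For symplectic $V$ we put $w(V)=0$.

Fix a component $\fB$ of $\Bun_G$. Let $\fQ_e\to\fB$ be the relative isotropic Quot scheme and let $\fP_e\subset\fQ_e$ be the open substack of subbundles. The image of $\fQ_e$ is the closed subset
$$\Sigma_e=\{V\in\fB\mid e_r(V)\le e\}.$$
Recall that $V$ is \emph{stable} if all its nonzero isotropic subbundles have negative degree.

\begin{theo}\label{t:exist}
Suppose that $g\ge 2$ and that \eqref{e:star} holds. Then for each $e$, the locus $\Sigma_e$ is irreducible of codimension $\max(0,-v(e))$ in $\fB$. If $e\ge1$, a general member of $\Sigma_e$ is stable.

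In particular, with $e_0=\lceil\gamma\delta/D\rceil$, we have $e_r(V)\le e_0$ for all $V\in\fB$, and for $e\le e_0$ a general member of $\Sigma_e$ has $e_r(V)=e$.
\end{theo}

We keep these hypotheses until the end of the proof. Let $P\subset G$ be the stabilizer of an isotropic $r$-plane. Its Levi factor is $GL_r\times G'$, where $G'$ is $Sp_m$ or $SO_m$. A point $(V,S)$ of $\fP_e$ is a $P$-bundle, with associated Levi bundle $(S,W)$, where $W=S^\perp/S$. In the orthogonal case $w(W)=w(V)+e$. So $\fP_e$ is a connected component of $\Bun_P$. It is smooth and irreducible, and it maps onto a component of $\Bun_{GL_r}\times\Bun_{G'}$.

Let $\fn\subset\fp\subset\fg=\sS^{-\ep}V$ be the bundles on $C$ associated with the Lie algebras of the unipotent radical of $P$, of $P$ and of $G$. We have $\fg/\fp\cong\fn^\vee$ and an exact sequence
\begin{equation}\label{e:n}
0\lra \sS^{-\ep}S\lra\fn\lra S\otimes W\lra0 .
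\end{equation}
It follows that
$$\chi(\fg/\fp)=-\chi(\fn\otimes K)=v(e)\qquad\text{and}\qquad \dim\fP_e=\dim\fB+v(e).$$
The differential $H^1(\fp)\to H^1(\fg)$ of $\fP_e\to\fB$ has cokernel
\begin{equation}\label{e:coker}
H^1(\fg/\fp)\cong H^0(\fn\otimes K)^\vee .
\end{equation}

\subsection{Cohomology of a general parabolic bundle}
The main step is the following.

\begin{prop}\label{p:nonspecial}
A general $(V,S)\in\fP_e$ has $h^0(\fn\otimes K)=\max(0,-v(e))$.
\end{prop}

For $GL_N$ the bundle $\fn$ is a tensor product of two general bundles, and this is Hirschowitz's theorem. In our case the two ends of \eqref{e:n} have different slopes. After tensoring with $K$, their Euler characteristics typically have opposite signs when $v(e)$ is near $0$, so they cannot be treated separately. Instead we deform a general section of $\fn\otimes K$ within its generic orbit. The idea of deforming a general homomorphism with constant rank goes back to Hirschowitz (see \cite{Hof}) and, for quivers, to Schofield (\cite{Sch}). We need three lemmas.

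\begin{lemm}\label{l:slopes}
Let $(V,S)\in\fP_e$ be very general.
\begin{enumerate}
\item If $A\subsetneq S$ is a subbundle of rank $a$, then $\mu(S/A)\ge(-e+\gamma a)/r$.
\item If $R\subset W$ is a nonzero isotropic subbundle, then $\mu(R)\le-\gamma/2$.
\item The vector bundle $W$ is semistable of degree $0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $Q$ be a parabolic subgroup of a connected reductive group $L$. The stack $\Bun_Q$ is smooth and has countably many components, each representable and of finite type over $\Bun_L$. By generic smoothness, every $Q$-reduction of a very general $L$-bundle satisfies $H^1(\fl/\mathfrak q)=0$, and hence $\chi(\fl/\mathfrak q)\ge0$.

For $L=GL_r$ and $A\neq0$ this says $\mu(S/A)-\mu(A)\ge\gamma$, which is (1). For $L=G'$ and $R$ of rank $l$, with $m'=m-2l$, it says
$$(m'+l-\ep)\,\mu(R^\vee)\ge\gamma\big(m'+\tfrac12(l-\ep)\big).$$
By \eqref{e:star} we have $m'+l-\ep>0$, and (2) follows.

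For (3), let $U\subset W$ be a subbundle and let $R=U\cap U^\perp$. The map $U\oplus U^\perp\to R^\perp$ is generically surjective with kernel $R$. Since $\deg U^\perp=\deg U$ and $\deg R^\perp=\deg R$, we get $\deg U\le\deg R\le0$.
\end{proof}

The next lemma concerns a single fiber, so $S$, $W$, $\fn$ and $\fp$ are vector spaces for the moment. For $\varphi\in\fn$, let $\varphi_1$ be its image in $S\otimes W$. Let $A\subset S$ and $U\subset W$ be the smallest subspaces with $\varphi_1\in A\otimes U$. Then $\varphi_1$ identifies $A$ with $U^\vee$. Put $R=U\cap U^\perp$. The image of $\varphi$ in $\sS^{-\ep}(V/A)$ lies in $\sS^{-\ep}(S/A)$. Let $B$ be the smallest subspace with $A\subset B\subset S$ such that this image lies in $\sS^{-\ep}(B/A)$.

\begin{lemm}\label{l:linear}
With this notation, the following hold.
\begin{enumerate}
\item The group $P$ has finitely many orbits on $\fn$, and each is invariant under scaling.
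\item The space $[\fp,\varphi]\cap\sS^{-\ep}S$ is the kernel of $\sS^{-\ep}S\to\sS^{-\ep}(S/B)$.
\item The image of $[\fp,\varphi]$ in $S\otimes W$ contains $S\otimes U$. Its quotient by $S\otimes U$ is the kernel of the natural surjection
$$A\otimes (W/U)\cong U^\vee\otimes (W/U)\lra R^\vee\otimes R^\vee\lra\sS^{\ep}R^\vee .$$
\end{enumerate}
\end{lemm}

\begin{proof}
Choose a splitting $V=S\oplus W\oplus S^\vee$. Then
$$\fp=\mathfrak{gl}(S)\oplus\fg'\oplus\fn,\qquad \fn=(S\otimes W)\oplus\sS^{-\ep}S,\qquad\varphi=\varphi_1+\varphi_2 ,$$
where $\fg'=\sS^{-\ep}W$. Up to a nonzero constant, $[s\otimes u,s'\otimes u']=\langle u,u'\rangle\, s\cdot s'$, and $\sS^{-\ep}S$ is central in $\fn$. So $[\fn,\varphi]=A\cdot S$, which is the kernel of $\sS^{-\ep}S\to\sS^{-\ep}(S/A)$. The orbit of $\varphi$ under the unipotent radical is $\varphi+A\cdot S$.

The $GL(S)$-orbit of $\varphi_1$ is determined by $U$, and by Witt's theorem $G'$ has finitely many orbits on the subspaces of $W$. The elements of $GL(S)$ that are the identity on $A$ fix $\varphi_1$ and induce all of $GL(S/A)$. The latter group has finitely many orbits on $\sS^{-\ep}(S/A)$. Hence $P$ has finitely many orbits on $\fn$. The connected group of scalars permutes them, so it preserves each. This is (1).

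For $\xi\in\fp$, the bracket $[\xi,\varphi]$ lies in $\sS^{-\ep}S$ exactly when the Levi component of $\xi$ kills $\varphi_1$. Such Levi components preserve $A$ and induce all endomorphisms of $S/A$. The class of $\varphi_2$ is a nondegenerate element of $\sS^{-\ep}(B/A)$, and applying $\mathfrak{gl}(S/A)$ to it gives $(B/A)\cdot(S/A)$. This is (2).

Finally, $\mathfrak{gl}(S)\varphi_1=S\otimes U$. Modulo this subspace, $\fg'\varphi_1$ is the image of $\fg'\to\Hom(U,W/U)$. The annihilator of that image in $\Hom(U,W/U)^\vee=U\otimes U^\perp$ is
$$(U\otimes U^\perp)\cap\sS^{\ep}W=\sS^\ep R .$$
This is (3).
\end{proof}

We return to bundles. For $\varphi\in H^0(\fn\otimes K)$, let $\cI_\varphi\subset\fn\otimes K$ be the saturation of the image of $[\,\cdot\,,\varphi]:\fp\to\fn\otimes K$.

\begin{lemm}\label{l:deform}
For general $(V,S)\in\fP_e$ and general $\varphi\in H^0(\fn\otimes K)$, we have $h^0(\fn\otimes K)=\chi(\cI_\varphi)$.
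\end{lemm}

\begin{proof}
Choose a smooth morphism $Y\to\fP_e$ from an irreducible variety on which $h^0(\fn\otimes K)$ is constant. The spaces $H^0(\fn\otimes K)$ form a vector bundle $Y'\to Y$, and there is a tautological section $\Phi$ of $\fn\otimes K$ on $Y'\times C$. By Lemma \ref{l:linear}(1), there is a dense open subset of $Y'\times C$ on which $\Phi$ takes its values in a single orbit. Let $(V,S,\varphi)\in Y'$ be in the image of this open subset.

Take a tangent vector to $Y'$ at this point. Over the members $C_i$ of an affine cover of $C$, trivialize the corresponding first order deformation of the $P$-bundle. The deformation is then described by a cocycle $\xi_{ij}$ with values in $\fp$. The derivative of $\Phi$ is a collection of sections $\psi_i$ of $\fn\otimes K$ over $C_i$ with
\begin{equation}\label{e:cocycle}
\psi_i-\psi_j=[\xi_{ij},\varphi].
\end{equation}
At a general point of $C_i$, the value of $\psi_i$ is tangent to the orbit of $\varphi$, so it lies in $[\fp,\varphi]$. As $\cI_\varphi$ is saturated, $\psi_i$ is a section of $\cI_\varphi$.

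Applying this to vectors tangent to the fiber of $Y'\to Y$, we get $H^0(\fn\otimes K)=H^0(\cI_\varphi)$. Every class in $H^1(\fp)$ comes from some tangent vector to $Y'$, so \eqref{e:cocycle} shows that $H^1(\fp)\to H^1(\cI_\varphi)$ is zero. This map is also surjective, because $\fp\to\cI_\varphi$ has torsion cokernel. Hence $H^1(\cI_\varphi)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nonspecial}]
Choose $(V,S,\varphi)$ for which Lemmas \ref{l:slopes} and \ref{l:deform} hold, and put $\cC=(\fn\otimes K)/\cI_\varphi$. Then
$$h^0(\fn\otimes K)=-v(e)-\chi(\cC).$$
The inequality $h^0(\fn\otimes K)\ge\max(0,-v(e))$ always holds. By semicontinuity, it is enough to prove
\begin{equation}\label{e:goal}
\chi(\cC)\ge\min(0,-v(e)).
\end{equation}

The subspaces attached to $\varphi$ at general points of $C$ extend to subbundles $A\subset B\subset S$ and $R\subset U\subset W$. Put
$$a=\rk A=\rk U,\qquad u=r-a,\qquad t=\rk (S/B)\le u .$$
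By Lemma \ref{l:linear}(2), the image of $\sS^{-\ep}S\otimes K$ in $\cC$ is $\sS^{-\ep}(S/B)\otimes K$. The quotient of $\cC$ by this image is, modulo torsion, $(S\otimes W\otimes K)/\cJ$, where $\cJ$ is the saturation of the image of $\cI_\varphi$. By Lemma \ref{l:linear}(3),
$$S\otimes U\otimes K\ \subset\ \cJ\ \subset\ \cK:=\ker\big[S\otimes W\otimes K\to(S/A)\otimes(W/U)\otimes K\big].$$
Therefore
\begin{equation}\label{e:three}
\chi(\cC)\ge\chi\big((S/A)\otimes(W/U)\otimes K\big)+\chi\big(\sS^{-\ep}(S/B)\otimes K\big)+\chi(\cK/\cJ).
\end{equation}

The section $\varphi_1$ gives a map $U^\vee\to A\otimes K$ that is generically bijective. Consider the composite
$$U^\vee\otimes(W/U)\lra A\otimes(W/U)\otimes K=\cK/(S\otimes U\otimes K)\lra\cK/\cJ .$$
Its target is torsion free. By Lemma \ref{l:linear}(3), it factors through an injection $\sS^\ep R^\vee\to\cK/\cJ$ with torsion cokernel. By Lemma \ref{l:slopes}(2), the bundle $\sS^\ep R^\vee$ is zero or has slope at least $\gamma$. Hence $\chi(\cK/\cJ)\ge0$.

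We bound the other two terms of \eqref{e:three} by Lemma \ref{l:slopes}(1) and (3), using $\rk B\ge a$. This gives $\chi(\cC)\ge\Psi(e/r)$, where
$$\Psi(\lambda)=u(m-a)\Big(\gamma-\lambda+\frac{\gamma a}r\Big)+\frac{t(t-\ep)}2\Big(\gamma-2\lambda+\frac{2\gamma a}r\Big).$$
The function $\Psi$ is affine. Its derivative $-u(m-a)-t(t-\ep)$ lies between $-rD$ and $0$. Also
$$-v(e)=-rD\,(e/r-\lambda_0),\qquad\text{where }\ \lambda_0=\frac{\gamma\delta}{rD}=\frac\gamma2\Big(1+\frac mD\Big).$$
So \eqref{e:goal} follows once we know that $\Psi(\lambda_0)\ge0$.

Put $\beta=m/D-2a/r$. Then $\beta\le1$ and
$$\frac2\gamma\,\Psi(\lambda_0)=u(m-a)(1-\beta)-t(t-\ep)\beta .$$
This is nonnegative if $\beta\le0$. If $\beta>0$, we use $t(t-\ep)\le u(u-\ep)$ to get
$$\frac2\gamma\,\Psi(\lambda_0)\ge u\big(m-a-\beta(D-2a)\big)=ua\Big(\frac{2D}r-1+2\beta\Big).$$
The right side is nonnegative because $D>r$. This proves the proposition.
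\end{proof}

\subsection{The Segre stratification}
We now deduce the theorem.

\begin{proof}[Proof of Theorem \ref{t:exist}]
The morphism $\fQ_e\to\fB$ has a perfect obstruction theory of rank $v(e)$. So each component of $\fQ_e$ has dimension at least $\dim\fB+v(e)$. The subsheaves of colength $j>0$ in their saturation form a locus of dimension
$$\dim\fP_{e-j}+rj=\dim\fB+v(e)-(D-r)j,$$
and $D-r=m-\ep>0$. Hence $\fP_e$ is dense in $\fQ_e$. Thus $\Sigma_e$ is the closure of the image of $\fP_e$, and it is irreducible. Its codimension is the generic corank of the differential of $\fP_e\to\fB$. By \eqref{e:coker} and Proposition \ref{p:nonspecial}, this is $\max(0,-v(e))$. It follows that $\Sigma_{e_0}=\fB$, and that $\Sigma_{e-1}\ne\Sigma_e$ for $e\le e_0$.

Now let $e\ge1$. For $1\le l\le n$, let $\Delta_l\subset\fB$ be the closed locus of bundles with an isotropic subsheaf of rank $l$ and degree $0$. The union of the $\Delta_l$ is the locus of bundles that are not stable. Since $\Sigma_e$ is irreducible, we have to show that it lies in none of them. It does not lie in $\Delta_r=\Sigma_0$, whose codimension $\gamma\delta$ is larger than that of $\Sigma_e$.

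For $l\ne r$, consider a bundle $V_0=S\oplus W\oplus S^\vee$ in $\Sigma_0\subset\Sigma_e$. We take $W$ very general and $S$ stable of degree $0$. After twisting $S$ by a general line bundle of degree $0$, the three summands are semistable and no two have a common Jordan--H\"older factor. A subsheaf of $V_0$ of degree $0$ is then the direct sum of degree $0$ subsheaves of the summands. By Lemma \ref{l:slopes}(2), the only nonzero isotropic ones are $S$ and $S^\vee$. Hence $V_0\notin\Delta_l$.
\end{proof}

\begin{rema}\label{r:two}
Some hypothesis such as \eqref{e:star} is necessary. If $G=SO_N$ and $m\le1$, every isotropic subbundle of rank $r$ has degree congruent to $w(V)$ modulo $2$. The appropriate statements are in \cite{CH2,CH3}.

For $m=2$, take $g=2$, $N=2n$ with $n\ge3$ odd, and $e=(n+1)/2$. Then $v(e)=1$ and $v(e-1)<0$. Let $V$ be very general with $w(V)\ne e$ modulo $2$. If $e_r(V)\le e$, there is an isotropic subbundle $S$ of rank $n-1$ and degree exactly $-e$. Then $S^\perp/S=M\oplus M^{-1}$ with $\deg M$ odd. So $V$ has an isotropic subbundle of rank $n$ and degree at least $1-e>-n/2$. This is excluded by the proof of Lemma \ref{l:slopes}(2), applied to $V$.
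\end{rema}

\section{Vafa--Intriligator formula for isotropic Quot schemes}\label{S:VI}

We now compute virtual intersection numbers on $\IQ_e(V)$ (cf.\ Theorem \ref{t:VI}). Throughout this section $g\ge1$, and in place of \eqref{e:star} we only require that $G=Sp_N$ or $m\ge1$.

Put $k=n-r$. We introduce polynomials with unknown coefficients
\begin{gather*}
c(x)=x^r+c_1x^{r-1}+\dots+c_r,\qquad \bar c(x)=(-1)^rc(-x),\\
b(x)=x^m+b_1x^{m-2}+\dots+b_kx^{m-2k},
\end{gather*}
and a parameter $z$. Consider
\begin{equation}\label{e:F}
F(x)=c(x)\,\bar c(x)\,b(x)+z\,(2x)^\ep\big(c(x)-(-1)^Nc(-x)\big).
\end{equation}
It is a polynomial of the form $x^N+F_1x^{N-2}+\dots+F_nx^{N-2n}$.

For $G=SO_{2n}$ we modify the last unknown and the last coefficient. We substitute $b_k=(-1)^ky^2$ and use $y$ as an unknown in place of $b_k$. We also redefine $F_n=(-1)^rc_ry$, so that $F(0)=(-1)^nF_n^2$.

\begin{defi}\label{d:Z}
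Let $J$ be the Jacobian determinant of $(F_1,\dots,F_n)$ with respect to $(c_1,\dots,c_r,b_1,\dots,b_k)$, where the last unknown is $y$ if $G=SO_{2n}$. Put
$$H=(-1)^{r(r+1)/2+rk}\;2^{-r(1+\ep)/2}\,J .$$
Let $Z\subset\CC^n$ be the scheme defined by $F_1=\dots=F_n=0$ at $z=(-1)^{r-1}$. For $\zeta\in Z$, let $\nu(\zeta)$ be the order of vanishing of $c(x)$ at $x=0$.
\end{defi}

Thus $Z$ parametrizes the solutions of the identity $F(x)=x^N$. Fix a point of $C$. We regard a polynomial $f(c_1,\dots,c_r)$ as a class on $\IQ_e(V)$ by substituting the Chern classes of the restriction of $\cS^\vee$ to this point.

\begin{theo}\label{t:VI}
The scheme $Z$ is finite of length $2^r\binom nr$. For any $G$-bundle $V$ and any $f$ that is weighted homogeneous of degree $v(e)$, with $\deg c_i=i$, we have
$$\int_{[\IQ_e(V)]\virt}f=\sum_{\zeta\in Z}(-1)^{w(V)\nu(\zeta)}\,f(\zeta)\,H(\zeta)^{g-1},$$
where the points of $Z$ are counted with multiplicity. For $g\ge2$ only the reduced points contribute.
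\end{theo}

\begin{rema}
Siebert and Tian (\cite{ST}) showed that a complete intersection presentation of a quantum cohomology ring leads to formulas of this shape for Gromov--Witten invariants with fixed domain. Presentations for isotropic Grassmannians were found in \cite{BKT}. We do not use these results, and we need no comparison of $\IQ_e(V)$ with stable maps.

The fixed point analysis below follows \cite{MO} and \cite{Sin}. The equations $p_i=z$ that arise from it are known in physics as vacuum or Bethe equations (\cite{NS,GSZ}). In the nonequivariant limit their roots may collide or tend to zero. The identity \eqref{e:F} allows us to take this limit for every $r$, and the roots at zero carry the dependence on $w(V)$.
\end{rema}

By Tsen's theorem, the form on $V$ splits over the function field of $C$. So $V$ has a full flag of isotropic subbundles, and it degenerates as a $G$-bundle to the associated graded bundle. By \S\ref{ss:quot}, we may assume
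$$V=\bigoplus_\alpha M_\alpha,\qquad M_{-\alpha}=M_\alpha^{-1},$$
where the $M_\alpha$ are line bundles and the form pairs $M_\alpha$ with $M_{-\alpha}$. The index $\alpha$ runs over $\pm1,\dots,\pm n$, and also $0$ if $N$ is odd. Put $\ell_\alpha=\deg M_\alpha$. In the orthogonal case, $w(V)=\ell_1+\dots+\ell_n$ modulo $2$.

The torus $T=(\CC^*)^n$ acts on $M_\alpha$ with weight $t_\alpha$, where $t_{-\alpha}=-t_\alpha$. This action preserves the form. Let $\Gamma$ be the set of pairs $i<j$ in $\{1,\dots,r\}$ if $\ep=-1$, and of pairs $i\le j$ if $\ep=1$. Write $c(x)=\prod_i(x+x_i)$ and define
\begin{gather*}
\Pi(x)=\prod_\alpha(x+t_\alpha),\qquad p_i=\frac{\Pi(x_i)}{(2x_i)^\ep\,c(x_i)},\qquad \Lambda_{ij}=\frac{\partial\log p_i}{\partial x_j},\\
\rho_\alpha=\frac{c(-t_\alpha)}{c(t_\alpha)},\qquad
\widehat H=\frac{\det \Lambda\cdot\prod_i\Pi(x_i)}{\prod_{i\ne j}(x_i-x_j)\prod_{(i,j)\in\Gamma}(x_i+x_j)} .
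\end{gather*}

We call a set $I=\{\alpha_1,\dots,\alpha_r\}$ of $r$ indices \emph{admissible} if $\alpha_i+\alpha_j\ne0$ for all $i$ and $j$. There are $2^r\binom nr$ such sets. Fix a general $t\in\CC^n$. Near the point $(-t_{\alpha_1},\dots,-t_{\alpha_r})$, the function $p_i$ is a unit times $x_i+t_{\alpha_i}$. So the $p_i$ are local coordinates there. For small $z$, let $x_I(z)$ be the point where $p_1=\dots=p_r=z$.

\begin{lemm}\label{l:local}
For any polynomial $f$, the equivariant integrals satisfy
$$\sum_e(-1)^{(r-1)e}z^e\int^T_{[\IQ_e(V)]\virt}f=\sum_{I}\Big(f\,\widehat H^{\gamma}\prod_{\alpha=1}^n\rho_\alpha^{\ell_\alpha}\Big)\big(x_I(z)\big)$$
as Laurent series in $z$, where $I$ runs over the admissible sets.
\end{lemm}

\begin{proof}
A $T$-fixed isotropic subsheaf has the form $\bigoplus_iM_{\alpha_i}(-E_i)$, where $I$ is admissible and the $E_i$ are effective divisors. So the fixed components are products $\prod_iC^{(d_i)}$ of symmetric powers. On such a component $\cS=\bigoplus\cS_i$, and $\cS_i^\vee$ has degree $e_i=d_i-\ell_{\alpha_i}$ on $C$. The equivariant first Chern class of $\cS_i^\vee$ at the chosen point of $C$ is $x_i=\eta_i-t_{\alpha_i}$, where $\eta_i$ is the usual point class on $C^{(d_i)}$.

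The fixed part of \eqref{e:tangent} is the tangent bundle of the component. The moving part is
\begin{equation}\label{e:normal}
\sum_i\sum_{\alpha\ne\alpha_i}R\pi_*(\cS_i^\vee\otimes M_\alpha)-\sum_{i\ne j}R\pi_*(\cS_i^\vee\otimes\cS_j)-\sum_{(i,j)\in\Gamma}R\pi_*(\cS_i^\vee\otimes\cS_j^\vee)
\end{equation}
in $K$-theory. By the virtual localization formula (\cite{GrPa}), the component contributes the integral of $f$ divided by the equivariant Euler class of \eqref{e:normal}. We use the formula as proved in \cite[\S3]{CKL}, where the only requirement is a two-term locally free resolution of the virtual normal bundle. Such a resolution exists because the fixed locus is projective.

Choose a symplectic basis $a_1,a'_1,\dots,a_g,a'_g$ of $H^1(\Pic^d C)$, so that the theta class is $\theta=\sum_s a_sa'_s$. On $\prod_i\Pic^{d_i}C$, put $\theta_{ij}=\sum_sa_s^{(i)}a_s'^{(j)}$. We use three standard facts (cf.\ \cite[Ch.~VII, VIII]{ACGH}).

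First, let $\cL$ be the tensor product of $\bigotimes_i\cS_i^{-n_i}$ with an equivariant line bundle from $C$. Suppose that $\cL$ has nonzero weight, degree $d$ on $C$ and class $h$ at the chosen point. The pushforward of a normalized Poincar\'e bundle has Chern character $\chi-\theta$. Hence $R\pi_*\cL$ has Euler class
\begin{equation}\label{e:euler}
h^{d-\gamma}\exp\Big(-\frac1h\sum_{i,j}n_in_j\theta_{ij}\Big).
\end{equation}
Second, Poincar\'e's formula says that $\eta^j$ pushes forward from $C^{(d)}$ to $\theta^{g-d+j}/(g-d+j)!$. So for a power series $\Theta(\eta)$ with coefficients in $H^*(\Pic^dC)$,
\begin{equation}\label{e:poincare}
\int_{C^{(d)}}\Theta=\res_{\eta=0}\ \eta^{\gamma-d}\Big(\int_{\Pic^dC}\Theta\,\exp(\theta/\eta)\Big)d\eta .
\end{equation}
Third, for any $r\times r$ matrix $X$, the integral of $\exp(\sum X_{ij}\theta_{ij})$ over $\prod_i\Pic^{d_i}C$ is $(\det X)^g$.

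Apply \eqref{e:euler} to each term of \eqref{e:normal}. The factor $\eta_i^{\gamma-d_i}\exp(\theta_{ii}/\eta_i)$ from \eqref{e:poincare} is exactly what the omitted index $\alpha=\alpha_i$ would contribute to the first sum. In the second sum, the terms $(i,j)$ and $(j,i)$ together contribute
$$(-1)^{e_i-e_j}\big((x_i-x_j)(x_j-x_i)\big)^{-\gamma},$$
and the product of these signs is $(-1)^{(r-1)e}$. The exponentials from the first and third sums multiply to $\exp(\sum \Lambda_{ij}\theta_{ij})$. Their other factors multiply to
$$\prod_{i,\alpha}(x_i+t_\alpha)^{\gamma-e_i-\ell_\alpha}\prod_{\Gamma}(x_i+x_j)^{e_i+e_j-\gamma}
=\Big(\frac{\prod_i\Pi(x_i)}{\prod_\Gamma(x_i+x_j)}\Big)^{\gamma}\prod_ip_i^{-e_i}\prod_{\alpha=1}^n\rho_\alpha^{\ell_\alpha}.$$

Put $\Xi=f\widehat H^\gamma\prod_{\alpha=1}^n\rho_\alpha^{\ell_\alpha}$. We find that the component contributes
$$(-1)^{(r-1)e}\res_{\eta=0}\ \Xi\,\prod_ip_i^{-e_i}\,\det \Lambda\ dx_1\cdots dx_r .$$
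Since $\det \Lambda\,dx_1\cdots dx_r=\bigwedge_i dp_i/p_i$, the residue is the coefficient of $\prod p_i^{e_i}$ in the Laurent expansion of $\Xi$. Now $\Xi$ is $\prod p_i^{-\ell_{\alpha_i}}$ times a holomorphic function. So each of its nonzero coefficients occurs for exactly one choice of $d_1,\dots,d_r\ge0$. Multiplying by $z^{e_1+\dots+e_r}$ and summing gives $\Xi(x_I(z))$.
\end{proof}

To pass to $t=0$, let $\cA$ be the quotient of the polynomial ring over $\CC[t,z]$ in our $n$ unknowns by the $n$ equations expressing $F(x)=\Pi(x)$. For $G=SO_{2n}$ we take $F_n=t_1\cdots t_n$ as the last equation. The fiber of $\operatorname{Spec}\cA$ over $t=0$, $z=(-1)^{r-1}$ is $Z$.

\begin{lemm}\label{l:jacobian}
The algebra $\cA$ is free of rank $2^r\binom nr$ over $\CC[t,z]$. For general $t$ and small $z\neq0$, the fiber of $\operatorname{Spec}\cA$ is reduced and has one point for each $x_I(z)$. At these points $H=\widehat H$.
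\end{lemm}

\begin{proof}
Give $t_\alpha$, $z$, $c_i$, $b_j$ and $y$ the positive degrees $1$, $D$, $i$, $2j$ and $k$. The equations are then homogeneous. At $t=0$, $z=0$ they imply $c\,\bar c\,b=x^N$, whose only solution is the origin. So the equations together with $t_1,\dots,t_n,z$ form a homogeneous system of parameters, and $\cA$ is finite and free over $\CC[t,z]$. Its rank is the product of the degrees of the equations divided by the product of the degrees of the unknowns, which is $2^r\binom nr$.

For general $t$ and $z=0$, each admissible $I$ gives one solution, with $c(x)=\prod_i(x-t_{\alpha_i})$. By counting, these solutions are reduced and there are no others. They deform uniquely for small $z$. Putting $x=x_i$ in $F(x)=\Pi(x)$ gives $p_i=z$, so the deformed solutions correspond to the points $x_I(z)$.

We compute $J$ at such a solution. Suppose first that $G\ne SO_{2n}$. Write $F(x)-\Pi(x)=x^{N-2n}\phi(x^2)$, so that our equations are the $n$ coefficients of $\phi(s)$. We replace them with the $r$ values
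\begin{equation}\label{e:values}
F(x_i)-\Pi(x_i)=(2x_i)^\ep c(x_i)\,(z-p_i),
\end{equation}
followed by the $k$ coefficients of the quotient of $\phi(s)$ on division by $\prod(s-x_i^2)$. This linear change of equations has determinant
$$(-1)^{rk}\prod_ix_i^{N-2n}\prod_{i<j}(x_i^2-x_j^2).$$

The functions \eqref{e:values} do not involve the $b_j$. The $j$-th coefficient of the quotient is $b_j$ plus a function of the $x_i$. So at our solution the new equations have Jacobian $(-1)^r\det \Lambda\prod\Pi(x_i)$ with respect to $(x_1,\dots,x_r,b_1,\dots,b_k)$. As $\det(\partial c_i/\partial x_j)=\prod_{i<j}(x_i-x_j)$, we obtain
\begin{equation}\label{e:J}
(-1)^{rk}J\,(x_1\cdots x_r)^{(1+\ep)/2}\prod_{i<j}(x_i-x_j)(x_i^2-x_j^2)=(-1)^r\det \Lambda\prod_i\Pi(x_i).
\end{equation}

For $G=SO_{2n}$, the same computation applies to the Jacobian $J'$ formed with $b_k$ and $F(0)$ in place of $y$ and $F_n$. At our solution $y\ne0$, and the chain rule gives $J'=c_rJ=x_1\cdots x_rJ$. So \eqref{e:J} holds in this case too. Comparing \eqref{e:J} with the definitions gives $H=\widehat H$.
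\end{proof}

\begin{lemm}\label{l:sign}
For each $\alpha\ne0$ there is an element of $\cA[z^{-1}]$ that equals $\rho_\alpha$ at the points $x_I(z)$ and equals $(-1)^{\nu(\zeta)}$ at each $\zeta\in Z$. If $G=Sp_N$, then $\nu(\zeta)$ is always even.
\end{lemm}

\begin{proof}
At $x_I(z)$ with $z\ne0$ we have $\Pi(x_i)\ne0$ for all $i$, so $c(t_\alpha)\ne0$. Dividing the equation $F(t_\alpha)=0$ by $z(2t_\alpha)^\ep c(t_\alpha)$ gives
\begin{equation}\label{e:rho}
\rho_\alpha=(-1)^N\Big(1+\frac{\bar c(t_\alpha)\,b(t_\alpha)}{z\,(2t_\alpha)^\ep}\Big).
\end{equation}
The right side lies in $\cA[z^{-1}]$. This is clear for $Sp_N$, and it holds for $SO_{2n+1}$ because $b(x)$ is odd. For $SO_{2n}$ we have $\bar c(0)b(0)=(-1)^ky\,t_1\cdots t_n$ in $\cA$. This is divisible by $t_\alpha$, and the quotient vanishes at $t=0$ since $n\ge2$.

In all cases, the value of \eqref{e:rho} at $\zeta\in Z$ is therefore
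$$(-1)^N(1+L),\qquad\text{where }\ L=\lim_{x\to0}\frac{\bar c(x)\,b(x)}{z\,(2x)^\ep}.$$
Now divide the identity $F(x)=x^N$ by $z(2x)^\ep c(x)$ and let $x$ tend to $0$. Since $N-\ep-\nu(\zeta)\ge D>0$, we get
$$L+1-(-1)^{N+\nu(\zeta)}=0 .$$
So the value is $(-1)^{\nu(\zeta)}$. For $Sp_N$ we have $L=0$ and $N$ is even, so $\nu(\zeta)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:VI}]
The length of $Z$ is given by Lemma \ref{l:jacobian}. Since $\rho_\alpha^{-1}=\rho_{-\alpha}$, Lemma \ref{l:sign} lets us regard $fH^\gamma\prod_{\alpha=1}^n\rho_\alpha^{\ell_\alpha}$ as an element of $\cA[z^{-1}]$. Its trace lies in $\CC[t,z^{\pm1}]$. The value of the trace at any $(t,z)$ with $z\neq0$ is the sum of the values of the element on the fiber, counted with multiplicity.

By Lemmas \ref{l:local} and \ref{l:jacobian}, the trace equals
$$\sum_{e'}(-1)^{(r-1)e'}z^{e'}\int^T_{[\IQ_{e'}(V)]\virt}f$$
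for general $t$. The coefficient of $z^{e'}$ here is a homogeneous polynomial in $t$ of degree $v(e)-v(e')$, because $\IQ_{e'}(V)$ is proper. So the equality holds for all $t$, and at $t=0$ only the term $e'=e$ survives. Putting $z=(-1)^{r-1}$ and using Lemma \ref{l:sign}, we get the formula. The last assertion holds because $J$ vanishes at the nonreduced points of $Z$.
\end{proof}

\section{Counting formula for isotropic subbundles}\label{S:Count}

Finally we show that the virtual numbers of \S\ref{S:VI} are enumerative for the subbundles of largest degree in a general bundle.

\begin{theo}\label{t:count}
Suppose that $g\ge2$ and that \eqref{e:star} holds. Let $V$ be general in a component of $\Bun_G$ and let $e_0=\lceil\gamma\delta/D\rceil$. The isotropic subbundles of $V$ of rank $r$ and largest degree have degree $-e_0$. They form a nonempty smooth projective scheme of pure dimension $v(e_0)$, and the integrals of polynomials in $c_1,\dots,c_r$ over it are given by Theorem \ref{t:VI}.

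In particular, if $D$ divides $\gamma\delta$, their number is
$$\sum_{\zeta\in Z}(-1)^{w(V)\nu(\zeta)}H(\zeta)^{g-1},$$
and this sum is a positive integer.
\end{theo}

\begin{proof}
By Theorem \ref{t:exist}, we have $e_r(V)=e_0$. So $\IQ_{e_0}(V)$ is nonempty and all its points are subbundles. It is therefore a general fiber of $\fP_{e_0}\to\fB$. By generic smoothness it is smooth of dimension $v(e_0)$, and the obstruction spaces \eqref{e:coker} vanish. Hence its virtual class is its fundamental class, and Theorem \ref{t:VI} applies.
\end{proof}

\begin{exam}
Let $G=SO_5$ and $r=1$. Then $D=\delta=3$ and $z=1$, and
$$F_1=b_1-c_1^2,\qquad F_2=4c_1-c_1^2b_1 .$$
On $Z$ we have $H=2c_1^3-2$. There are three points with $c_1^3=4$ and one with $c_1=0$. So a general $V$ has
$$3\cdot6^{g-1}+(-1)^{w(V)}(-2)^{g-1}$$
isotropic line subbundles of degree $1-g$. Under the isomorphism $SO_5\cong PSp_4$, these are the numbers $2^{g-1}(3^g\pm1)$ of Lagrangian subbundles found in \cite{CCH1}.
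\end{exam}

\begin{exam}
Let $G=Sp_8$ and $r=3$, the first symplectic case with $2<r<n$. Then $D=6$, $\delta=12$ and $z=1$, so the count is finite in every genus, with $e_0=2g-2$. The equations of $Z$ are equivalent to
$$b_1=c_1^2-2c_2,\qquad b_1^2=c_2^2-2c_1c_3,\qquad b_1^3=c_3^2-1,\qquad b_1c_3^2=c_2 .$$
There are two solutions with $b_1=0$, and at both $H=-12$. For the other solutions, $u=c_2/b_1$ satisfies
$$u^5-u^4-2u^3-6u^2-3u-1=0 .$$
Each of the five roots gives six solutions, and at these $H=12\,h(u)$, where
$$h(u)=-u^4+2u^3+6u^2+6u+2 .$$
So the number of isotropic subbundles of rank $3$ and degree $2-2g$ in a general $V$ is
$$12^{g-1}\Big(6\sum_uh(u)^{g-1}+2(-1)^{g-1}\Big).$$
Newton's identities give $\sum h(u)=43$ and $\sum h(u)^2=2277$. The number is thus $3072$ for $g=2$ and $1967616$ for $g=3$.
\end{exam}

\end{document}
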